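\documentclass{amsart}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\meas}[1]{\frac{1}{T}\operatorname{meas}\Bigl\{\tau\in [0,T]: #1 \Bigr\}}

\begin{document}
\title{A short proof of joint universality for Lerch zeta-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 11M35}
\keywords{Joint universality, Lerch zeta-functions, Runge's theorem, Riesz products}

\begin{abstract}
Lee, Nakamura and Pa\'nkowski proved that the Lerch zeta-functions $L(s;\alpha,\lambda_j)$, $1\le j\le m$, are jointly universal if $\alpha$ is transcendental and the $\lambda_j\in(0,1]$ are distinct. We give a short direct proof. The coefficients of an approximating Dirichlet polynomial are written down as contour integrals, and the required shifts are found by one weighted mean square.
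\end{abstract}

\maketitle

\section{Introduction and statement of main result}

Write $s=\sigma+it$ and $e(x)=\exp(2\pi ix)$. The Lerch zeta-function with parameters $0<\alpha\le1$ and $\lambda\in\mathbb{R}$ is
\[
L(s;\alpha,\lambda):=\sum_{n=0}^\infty\frac{e(\lambda n)}{(n+\alpha)^s},\qquad \sigma>1 .
\]
It continues analytically to the whole plane, apart from a simple pole of residue $1$ at $s=1$, which occurs exactly when $\lambda\in\mathbb{Z}$. We need this only for $\sigma>0$, where it follows from \eqref{eq:abel} below.

Let $D$ be the strip $1/2<\sigma<1$, and let $\operatorname{meas}$ denote Lebesgue measure. Our aim is a simple proof of the following theorem of Lee, Nakamura and Pa\'nkowski.

\begin{theorem}[{\cite[Theorem 1]{LNP}}]\label{th:main}
Let $\alpha\in(0,1]$ be transcendental and let $\lambda_1,\ldots,\lambda_m\in(0,1]$ be distinct. For each $j$, take a compact set $K_j\subset D$ whose complement is connected, and a continuous function $f_j\colon K_j\to\mathbb{C}$ which is analytic in the interior of $K_j$. Then, for all $\varepsilon>0$,
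\[
\liminf_{T\to\infty}\meas{\max_{1\le j\le m}\max_{s\in K_j}
\bigl|L(s+i\tau;\alpha,\lambda_j)-f_j(s)\bigr|<\varepsilon}>0 .
\]
\end{theorem}

The two hypotheses on the parameters enter separately. In Section 2, the transcendence of $\alpha$ reduces the theorem to an approximation by Dirichlet polynomials whose coefficients are merely bounded, rather than of modulus one. In Section 3 we construct these coefficients. There the $m$ functions decouple because $L(s;\alpha,\lambda_j-\lambda_k)$ has a pole only for $j=k$.

Besides elementary complex analysis and Plancherel's formula, we use only the following classical facts \cite[Theorems 13.7 and 20.5]{Ru}. Let $K\subset\mathbb{C}$ be compact with connected complement. Then every function analytic in a neighborhood of $K$ is a uniform limit of polynomials on $K$ (Runge), and so is every function continuous on $K$ and analytic in its interior (Mergelyan).

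Let us recall the earlier work. The case $m=1$ is due to Laurin\v{c}ikas \cite{Lau}, and the case of rational $\lambda_j$ to Laurin\v{c}ikas and Matsumoto \cite{LauMa}. Nakamura treated parameters with rational differences (see \cite{Na1,Na2}). Mishou \cite{Mi} obtained the result for almost all $(\lambda_1,\ldots,\lambda_m)$ and conjectured it in general. The proof of this conjecture in \cite{LNP} combines a second moment estimate, based on the orthogonality of the sequences $e(\lambda_jn)$, with four tools:
\begin{enumerate}
\item[(i)] a limit theorem in a space of analytic functions, together with a description of the support of a random series;
\item[(ii)] a variant of Pechersky's rearrangement theorem in Hilbert space;
\item[(iii)] a lower bound of Phragm\'en--Lindel\"of type for entire functions;
\item[(iv)] nested intervals on which $m$ Laplace transforms are controlled simultaneously, obtained in \cite{LNP2} from Markov's inequality for polynomials.
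\end{enumerate}
Recently Pa\'nkowski \cite{Pa}, working in the Selberg class, showed that a single interval suffices in (iv), while keeping (i)--(iii). The proof below uses none of these four tools.

Some of our steps have precedents. The distinction between pole and no pole is an analytic form of the orthogonality exploited in \cite{LNP}. Andersson \cite{An} avoids Pechersky's theorem, for rescaled compact sets near $\sigma=1$, by discretizing a Laplace integral, and he separates Dirichlet $L$-functions by twisting with conjugate characters. Mellin integrals are discretized in a similar spirit in the construction of Helson zeta-functions \cite{BR,An2}. Our weight is made of Fej\'er kernels, as in the proof of Kronecker's theorem by Bohr and Jessen \cite{BJ}, and of a Riesz product \cite{Ri}. The identity \eqref{eq:var} is the usual variance computation of randomized rounding. Proposition \ref{pro:ms} is standard (compare \cite[Section 3.3]{LauGa}), and we prove it for completeness. The main new point is the contour argument of Section 3.

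\section{Proof of Theorem \ref{th:main}}

Fix $1/2<\sigma_1<\sigma_2<1$ and $H>1$ such that the rectangle
\[
U:=\{s:\sigma_1<\sigma<\sigma_2,\ |t|<H-1\}
\]
contains every $K_j$. For an $m$-tuple $\underline{g}=(g_1,\ldots,g_m)$ of functions analytic near $\overline{U}$, put
\[
\|\underline{g}\|^2:=\sum_{j=1}^m\iint_U|g_j(s)|^2\,d\sigma\,dt .
\]
For $\tau\in\mathbb{R}$ and $n\ge0$, we write
\[
\underline{L}_\tau(s):=\bigl(L(s+i\tau;\alpha,\lambda_j)\bigr)_{j=1}^m,\qquad
\underline{v}_n(s):=\biggl(\frac{e(\lambda_jn)}{(n+\alpha)^s}\biggr)_{j=1}^m,
\]
and $z_n=z_n(\tau):=(n+\alpha)^{-i\tau}$. Note that $\sum_n\|\underline{v}_n\|^2<\infty$, since $\sigma_1>1/2$.

\begin{proposition}\label{pro:ms}
Uniformly for integers $N\ge1$,
\[
\limsup_{T\to\infty}\frac1T\int_0^T
\Bigl\|\underline{L}_\tau-\sum_{n<N}z_n\underline{v}_n\Bigr\|^2d\tau\ll N^{1-2\sigma_1}.
\]
\end{proposition}

\begin{proof}
Fix $\lambda\in\mathbb{R}$, and put $\kappa=1$ if $\lambda\in\mathbb{Z}$ and $\kappa=0$ otherwise. Let $X>N$ be an integer and $Y:=X+\alpha$. The function
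\[
A(x):=\sum_{Y\le n+\alpha\le x}e(\lambda n)-\kappa(x-Y),\qquad x\ge Y,
\]
is bounded in terms of $\lambda$ alone. Partial summation gives
\begin{equation}\label{eq:abel}
\begin{split}
&L(s;\alpha,\lambda)-\sum_{n<N}\frac{e(\lambda n)}{(n+\alpha)^s}\\
&\qquad=\sum_{N\le n<X}\frac{e(\lambda n)}{(n+\alpha)^s}
+\kappa\frac{Y^{1-s}}{s-1}+s\int_Y^\infty\frac{A(x)}{x^{s+1}}\,dx
\end{split}
\end{equation}
for $\sigma>1$, and hence for $\sigma>0$, $s\ne1$, by analytic continuation.

For $\sigma_1\le\sigma\le\sigma_2$, we integrate the squared modulus of each term on the right over $|t|\le X$. Since $\log\frac{n+\alpha}{k+\alpha}\ge\frac{n-k}{2n}$ for $1\le k<n$, the first term contributes
\[
\ll X\sum_{n\ge N}n^{-2\sigma}+\sum_{1\le k<n<X}\frac{k^{-\sigma}n^{1-\sigma}}{n-k}
\ll XN^{1-2\sigma}+X^{2-2\sigma}\log X .
\]
The second contributes $O(X^{2-2\sigma})$. By Plancherel's formula, the third contributes
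\[
\ll X^2\int_Y^\infty|A(x)|^2x^{-2\sigma-1}\,dx\ll X^{2-2\sigma}.
\]
Now take $X=\lceil T+H\rceil$, integrate over $\sigma$, and sum over $\lambda=\lambda_1,\ldots,\lambda_m$. For large $T$, the average in the statement is thus $O(N^{1-2\sigma_1}+T^{1-2\sigma_1}\log T)$.
\end{proof}

The following denseness lemma is proved in Section 3.

\begin{lemma}\label{lem:den}
Let $\underline{g}$ be an $m$-tuple of entire functions, $M\ge1$ an integer and $\eta>0$. Then there are an integer $Q>M$ and complex numbers $a_M,\ldots,a_{Q-1}$ with $|a_n|\le1/2$ such that
\[
\Bigl\|\sum_{M\le n<Q}a_n\underline{v}_n-\underline{g}\Bigr\|^2<\eta .
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{th:main}]
By Mergelyan's theorem there are polynomials $h_j$ with $|h_j-f_j|<\varepsilon/2$ on $K_j$. Put $\underline{h}:=(h_1,\ldots,h_m)$ and $E(\tau):=\|\underline{L}_\tau-\underline{h}\|^2$. Choose $r>0$ so that $U$ contains every disc of radius $r$ with center in $\bigcup_jK_j$. By the mean value property,
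\[
\pi r^2\,|L(s+i\tau;\alpha,\lambda_j)-h_j(s)|^2\le E(\tau),\qquad s\in K_j .
\]
So, with $\eta:=\pi r^2\varepsilon^2/48$, it is enough to show that $E(\tau)<12\eta$ on a set of positive lower density.

Take an integer $M\ge1$ so large that
\[
\frac2M\sum_{n<M}\|\underline{v}_n\|^2+\sum_{n\ge M}\|\underline{v}_n\|^2<\eta ,
\]
and put $a_n:=1-1/M$ for $n<M$. Lemma \ref{lem:den}, applied to $\underline{g}=\underline{h}-\sum_{n<M}a_n\underline{v}_n$, provides $a_M,\ldots,a_{Q-1}$. Put $a_n:=0$ for $n\ge Q$. Then
\begin{equation}\label{eq:small}
\Bigl\|\sum_{n<Q}a_n\underline{v}_n-\underline{h}\Bigr\|^2
+\sum_{n=0}^\infty(1-|a_n|^2)\|\underline{v}_n\|^2<2\eta .
\end{equation}

We next define a weight with respect to which $z_n$ has mean $a_n$. For $|z|=1$, let
\[
p_n(z):=\begin{cases}
M^{-1}|1+z+\cdots+z^{M-1}|^2, & n<M,\\
1+a_nz^{-1}+\overline{a_n}z, & n\ge M.
\end{cases}
\]
In both cases $p_n$ is a Laurent polynomial, non-negative on $|z|=1$, in which $z^{-1}$, $1$, $z$ have the coefficients $a_n$, $1$, $\overline{a_n}$. Therefore
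\begin{equation}\label{eq:ct}
p_n(z),\qquad p_n(z)(z-a_n),\qquad p_n(z)|z-a_n|^2
\end{equation}
have the constant terms $1$, $0$ and $1-|a_n|^2$, respectively. Also $p_n=1$ for $n\ge Q$. Put
\[
W(\tau):=\prod_{n<Q}p_n(z_n(\tau)),
\]
and fix $B>0$ such that $0\le W\le B$.

Write $\mathcal{M}(F):=\lim_{T\to\infty}T^{-1}\int_0^TF(\tau)\,d\tau$. As $\alpha$ is transcendental, a finite product $\prod_n(n+\alpha)^{k_n}$ with $k_n\in\mathbb{Z}$ equals $1$ only if all $k_n$ vanish. Hence, for a Laurent polynomial $F$ in the $z_n$, the mean $\mathcal{M}(F)$ is the constant term of $F$. From \eqref{eq:ct} we read off $\mathcal{M}(W)=1$, $\mathcal{M}\bigl(W\cdot(z_n-a_n)\bigr)=0$ and
\[
\mathcal{M}\bigl(W\cdot(z_n-a_n)\overline{(z_k-a_k)}\bigr)=
\begin{cases}1-|a_n|^2,&k=n,\\0,&k\ne n.\end{cases}
\]
Writing $z_n=a_n+(z_n-a_n)$ and expanding the square, we obtain, for every $N\ge Q$,
\begin{equation}\label{eq:var}
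\mathcal{M}\Bigl(W\,\Bigl\|\sum_{n<N}z_n\underline{v}_n-\underline{h}\Bigr\|^2\Bigr)
=\Bigl\|\sum_{n<Q}a_n\underline{v}_n-\underline{h}\Bigr\|^2
+\sum_{n<N}(1-|a_n|^2)\|\underline{v}_n\|^2 .
\end{equation}
By \eqref{eq:small}, this is less than $2\eta$. Since $B$ does not depend on $N$, we can choose $N\ge Q$ so that the upper limit in Proposition \ref{pro:ms} is less than $\eta/B$. The inequality $\|x+y\|^2\le2\|x\|^2+2\|y\|^2$ then gives
\[
\limsup_{T\to\infty}\frac1T\int_0^TW(\tau)E(\tau)\,d\tau\le 4\eta+2\eta=6\eta .
\]
Finally, $W\cdot(1-E/(12\eta))$ is at most $B$, and it is positive only where $E<12\eta$. Averaging it over $[0,T]$, we conclude that
\[
\liminf_{T\to\infty}\meas{E(\tau)<12\eta}\ge\frac1B\Bigl(1-\frac{6\eta}{12\eta}\Bigr)=\frac1{2B}>0 .\qedhere
\]
\end{proof}

\section{Proof of Lemma \ref{lem:den}}

Let $R$ be the rectangle with vertices $\pm iH$ and $1\pm iH$. Its interior contains $\overline{U}$. Two paths lead from $-iH$ to $iH$ along the boundary of $R$: the left side $\Gamma_0$, and the path $\Gamma$ formed by the other three sides.

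The compact sets $\overline{U}$ and $\Gamma$ are disjoint. The complement of their union is connected, since the interior of $R$ with $\overline{U}$ removed is connected and is joined to the exterior of $R$ across the left side. Let $\delta>0$. Runge's theorem, applied to the function equal to $g_k$ near $\overline{U}$ and to $0$ near $\Gamma$, gives polynomials $P_1,\ldots,P_m$ with
\begin{equation}\label{eq:runge}
|P_k-g_k|\le\delta\quad\text{on }\overline{U},\qquad |P_k|\le\delta\quad\text{on }\Gamma .
\end{equation}
For $n\ge0$, define
\[
a_n:=\sum_{k=1}^m\frac{e(-\lambda_kn)}{2\pi i}\int_{\Gamma_0}P_k(w)(n+\alpha)^{w-1}\,dw .
\]
The implied constants below depend only on $\alpha,\lambda_1,\ldots,\lambda_m$, $U$ and $M$. In particular, they do not depend on $\delta$ or on the $P_k$.

The integrands are entire, so $\Gamma_0$ may be replaced by $\Gamma$. On $\Gamma$ we have $|P_k(w)|\le\delta$ and $|(n+\alpha)^{w-1}|\le1/\alpha$. Hence
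\begin{equation}\label{eq:an}
a_n\ll\delta\qquad\text{uniformly for }n\ge0 .
\end{equation}

For $s\in\overline{U}$ and $w\in\Gamma_0$ we have $\Re(1+s-w)>3/2$. We may therefore sum under the integral sign and obtain, for $1\le j\le m$,
\[
\sum_{n=0}^\infty\frac{a_ne(\lambda_jn)}{(n+\alpha)^s}
=\sum_{k=1}^m\frac1{2\pi i}\int_{\Gamma_0}P_k(w)L(1+s-w;\alpha,\lambda_j-\lambda_k)\,dw ,
\]
where the series converges uniformly on $\overline{U}$. Again we move the path to $\Gamma$. If $k\ne j$, then $\lambda_j-\lambda_k\notin\mathbb{Z}$ and the integrand is analytic on $R$. If $k=j$, its only possible singularity is a simple pole at $w=s$, with residue $-P_j(s)$. As $\Gamma-\Gamma_0$ is the positively oriented boundary of $R$, it follows that
\[
\sum_{n=0}^\infty\frac{a_ne(\lambda_jn)}{(n+\alpha)^s}
=P_j(s)+\sum_{k=1}^m\frac1{2\pi i}\int_{\Gamma}P_k(w)L(1+s-w;\alpha,\lambda_j-\lambda_k)\,dw .
\]
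The functions $L(1+s-w;\alpha,\lambda_j-\lambda_k)$ are bounded on the compact set $\overline{U}\times\Gamma$, because $s\ne w$ there. By \eqref{eq:runge}, the right-hand side is thus $g_j(s)+O(\delta)$, uniformly on $\overline{U}$.

On the left, the terms with $n<M$ contribute $O(\delta)$ by \eqref{eq:an}. By uniform convergence, so do the terms with $n\ge Q$, if $Q=Q(\delta)>M$ is large enough. Therefore
\[
\Bigl\|\sum_{M\le n<Q}a_n\underline{v}_n-\underline{g}\Bigr\|\ll\delta .
\]
Together with \eqref{eq:an}, this proves the lemma when $\delta$ is sufficiently small. \qed

\begin{thebibliography}{99}

\bibitem{An} J.~Andersson, \emph{Universality of the Hurwitz zeta-function on the half plane of absolute convergence}, arXiv:2008.04709.

\bibitem{An2} J.~Andersson, \emph{Mittag-Leffler type theorems for Helson zeta-functions}, arXiv:2408.15713.

\bibitem{BR} I.~Bochkov and R.~Romanov, \emph{On zeroes and poles of Helson zeta functions}, arXiv:2106.15949.

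\bibitem{BJ} H.~Bohr and B.~Jessen, \emph{One more proof of Kronecker's theorem}, J. London Math. Soc. \textbf{7} (1932), 274--275.

\bibitem{Lau} A.~Laurin\v{c}ikas, \emph{The universality of the Lerch zeta-function}, Lithuanian Math. J. \textbf{37} (1997), 275--280.

\bibitem{LauGa} A.~Laurin\v{c}ikas and R.~Garunk\v{s}tis, \emph{The Lerch Zeta-function}, Kluwer, Dordrecht, 2002.

\bibitem{LauMa} A.~Laurin\v{c}ikas and K.~Matsumoto, \emph{The joint universality and the functional independence for Lerch zeta-functions}, Nagoya Math. J. \textbf{157} (2000), 211--227.

\bibitem{LNP} Y.~Lee, T.~Nakamura and {\L}.~Pa\'nkowski, \emph{Joint universality for Lerch zeta-functions}, J. Math. Soc. Japan \textbf{69} (2017), 153--161; arXiv:1503.06001.

\bibitem{LNP2} Y.~Lee, T.~Nakamura and {\L}.~Pa\'nkowski, \emph{Selberg's orthonormality conjecture and joint universality of $L$-functions}, Math. Z. \textbf{286} (2017), 1--18.

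\bibitem{Mi} H.~Mishou, \emph{Functional distribution for a collection of Lerch zeta functions}, J. Math. Soc. Japan \textbf{66} (2014), 1105--1126.

\bibitem{Na1} T.~Nakamura, \emph{Applications of inversion formulas to the joint $t$-universality of Lerch zeta functions}, J. Number Theory \textbf{123} (2007), 1--9.

\bibitem{Na2} T.~Nakamura, \emph{The existence and the non-existence of joint $t$-universality for Lerch zeta functions}, J. Number Theory \textbf{125} (2007), 424--441.

\bibitem{Pa} {\L}.~Pa\'nkowski, \emph{A qualitative criterion for joint universality in the Selberg class}, arXiv:2612.22186.

\bibitem{Ri} F.~Riesz, \emph{\"Uber die Fourierkoeffizienten einer stetigen Funktion von beschr\"ankter Schwankung}, Math. Z. \textbf{2} (1918), 312--315.

\bibitem{Ru} W.~Rudin, \emph{Real and Complex Analysis}, 3rd ed., McGraw-Hill, New York, 1987.

\end{thebibliography}

\end{document}
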